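\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\h}{\mathtt{h}}
\newcommand{\slit}{T^{*}M\setminus\mathbf{0}}

\begin{document}

\title{On the Zermelo data of a singular Finsler foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrino, Alves and Javaloyes proved that a singular Finsler foliation with closed leaves on a Randers manifold with Zermelo data $(\h,W)$ is Riemannian for $\h$, and that $W$ is foliated. We give a short proof that requires no hypothesis on the leaves. It consists in splitting the dual Randers norm into its even and odd parts, and it uses neither slices nor strata.

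The same point of view shows that the regular leaves of every singular Finsler foliation are equifocal.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Finsler manifold $(M,F)$ with fundamental tensor $g$, and a partition $\F=\{L\}$ of $M$ into connected immersed submanifolds, called \emph{leaves}. We write $L_p$ for the leaf through $p$. A nonzero vector $v\in T_pM$ is \emph{orthogonal} to $L_p$ if $g_v(v,\cdot)$ vanishes on $T_pL_p$. Following Alexandrino, Alves and Javaloyes \cite{AAJ}, we call $\F$ a \emph{singular Finsler foliation} when:
\begin{enumerate}
\item[(a)] $\F$ is a \emph{singular foliation}: every vector tangent to a leaf is a value of some smooth vector field that is everywhere tangent to the leaves;
\item[(b)] a geodesic that is orthogonal to a leaf at one instant is orthogonal to the leaves at all instants.
\end{enumerate}
The orbits of a connected Lie group of isometries give an example, and so do the connected fibers of a Finsler submersion \cite{AD}. When $F$ is the norm of a Riemannian metric, one recovers the \emph{singular Riemannian foliations} of Molino \cite{Molino}.

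It is asked in \cite{AAJ} whether every singular Finsler foliation is Riemannian for some metric. The main theorem of that paper settles the case of Randers metrics, provided that the leaves are closed, or at least locally closed \cite[Theorem 1.1 and Remark 1.4]{AAJ}. Our purpose is to prove that theorem in a simpler way, which also removes the proviso. A vector field is called $\F$-\emph{foliated} if its flow carries leaves to leaves; see Section~\ref{section-properties} for incomplete fields.

\begin{theorem}\label{theorem-main}
Let $\F$ be a singular foliation on a Randers manifold $(M,Z)$ with Zermelo data $(\h,W)$. Then $\F$ is a singular Finsler foliation on $(M,Z)$ if and only if $\F$ is a singular Riemannian foliation on $(M,\h)$ and $W$ is $\F$-foliated.
\end{theorem}

The theorem of \cite{AAJ} is the ``only if'' part; the converse is indicated in \cite[Remark 2.14]{AAJ}. The original proof, which is the only one we know of, develops a homothetic transformation lemma, a slice theorem and a stratification for singular Finsler foliations. It then shows that $W$ is tangent to the strata, treats each stratum by means of Finsler submersions, and returns to $M$ through a result on singular Riemannian foliations.

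We work instead with the set $\NN$ of nonzero covectors that annihilate the leaves. Condition (b) says that $\NN$ is preserved by the Hamiltonian flow of the dual norm $|\theta|_{\h}+\theta(W)$. Since $\NN=-\NN$, the same holds for $|\theta|_{\h}-\theta(W)$. Since $\NN$ is closed, we may add and subtract these Hamiltonians. So the flows of $|\theta|_{\h}$ and $\theta(W)$ preserve $\NN$, and these are the two conclusions of the theorem.

The set $\NN$ also explains equifocality, the application given in \cite{AAJ}. Let $L$ be a \emph{regular} leaf, that is, one of maximal dimension. Near its points, $\F$ is described by submersions. A vector field $\xi$ along an open subset $U$ of $L$ is \emph{basic} if it is orthogonal to $L$ and projectable under these submersions. Its \emph{endpoint map} is $\eta_\xi(x)=\exp_x(\xi(x))$. One calls $L$ \emph{equifocal} if, locally, each $\eta_\xi$ has constant rank and takes its values in one leaf.

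\begin{theorem}\label{theorem-equifocal}
Let $\F$ be a singular Finsler foliation on a Finsler manifold $(M,F)$. Let $\xi$ be a basic vector field along a connected open subset $U$ of a regular leaf, such that $\eta_\xi$ is defined on $U$. Then $\eta_\xi$ is a submersion from $U$ into a leaf of $\F$. In particular, the regular leaves are equifocal.
\end{theorem}

The Riemannian case is due to Alexandrino and T\"oben \cite{AT}. From it, \cite[Corollary 1.2]{AAJ} deduces the case of closed leaves on Randers spaces where $\h$ and $W$ are complete and $W$ is an infinitesimal homothety. Fibers of analytic maps are treated in \cite{AAJ2}, where the general case is mentioned as a problem. Theorem~\ref{theorem-equifocal} plays no part in the proof of Theorem~\ref{theorem-main}.

\begin{remark}
The ingredients have earlier sources. The Hamiltonian description of the wind is familiar from the Katok examples \cite{Ziller,BFIMZ}. Lemma~\ref{lemma-closed} and its proof come from the Bony--Brezis theorem on invariant sets \cite{Bony,Brezis}. Annihilators are used for Finsler submersions in \cite{AD} and in \cite[Section 2]{AAJ}. Singular Riemannian foliations have been studied on the cotangent bundle by Sandoval \cite{Sandoval2} and by Nahari and Strobl \cite{NS}. Opposite directions are already compared in \cite[Lemma 4.1]{AAJ}, along the radial lines of a Randers--Minkowski space. What we add is the observation that, on $T^*M$, this comparison can be made over the whole manifold at once, singular leaves included.
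\end{remark}

Section~\ref{section-preliminaries} collects the classical background. In Section~\ref{section-properties} we express the properties of a singular foliation in terms of $\NN$. Section~\ref{section-proofs} contains the proofs of the two theorems. All manifolds, maps and vector fields are smooth unless otherwise stated, and no completeness is assumed.

\section{Preliminaries}\label{section-preliminaries}

In this section we recall some textbook facts, for which we refer to \cite[Chapter 3]{AM} and \cite{BCS}, and we prove one lemma on ordinary differential equations.

\subsection{Hamiltonian fields and geodesics}\label{section-geodesics}

A function $H$ on an open subset of $T^*M$ has a Hamiltonian vector field $X_H$, which depends linearly on $H$. In canonical coordinates $(x,\theta)$, its integral curves are the solutions of
\begin{equation}\label{eq-Hamilton}
\dot x=\partial_\theta H,\qquad \dot\theta=-\partial_x H.
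\end{equation}
Two kinds of Hamiltonians will appear.

First, let $W$ be a vector field on $M$ with local flow $\varphi_t$, and put $P_W(\theta)=\theta(W)$. The flow of $X_{P_W}$ is the cotangent lift of $\varphi_t$. In other words, the integral curve starting at $\theta\in T_p^*M$ is
\begin{equation}\label{eq-lift}
t\longmapsto \theta\circ\big((d\varphi_t)_p\big)^{-1}\in T^*_{\varphi_t(p)}M.
\end{equation}

Second, let $F$ be a Finsler metric, so that $g_v$ is the fiberwise Hessian of $\frac12F^2$ at $v\neq0$. The \emph{dual norm}
\[
F^*(\theta)=\max\{\theta(v): v\in T_pM,\ F(v)=1\},\qquad \theta\in T_p^*M,
\]
is smooth and positive on $\slit$. The \emph{Legendre transformation} $\Leg(v)=g_v(v,\cdot)$ is a diffeomorphism from $TM\setminus\mathbf 0$ to $\slit$, and its inverse is the fiber derivative of $E=\frac12(F^*)^2$. The integral curves of $X_E$ are exactly the curves $\Leg(\dot\gamma)$, where $\gamma$ is a nonconstant geodesic. As $X_E=F^*X_{F^*}$, these are also the integral curves of $X_{F^*}$, up to parametrization.

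\subsection{Randers metrics and their duals}

Let $\h$ be a Riemannian metric and $W$ a vector field, the \emph{wind}, with $\h(W,W)<1$. The \emph{Randers metric with Zermelo data} $(\h,W)$ is the Finsler metric $Z$ whose unit vectors are the sums $u+W$ with $\h(u,u)=1$; see \cite{BRS}. Its dual norm is therefore
\begin{equation}\label{eq-dual}
Z^*(\theta)=\max_{\h(u,u)=1}\theta(u+W)=|\theta|_{\h}+P_W(\theta),
\end{equation}
where $|\cdot|_{\h}$ is the dual norm of $\h$.

\subsection{Invariant closed sets}

We say that a vector field \emph{preserves} a set $C$ if each of its integral curves that meets $C$ is contained in $C$.

\begin{lemma}\label{lemma-closed}
Let $C$ be a closed subset of a manifold. If the vector fields $Y_1$ and $Y_2$ preserve $C$, then so does every linear combination $Y$ of them.
\end{lemma}

\begin{proof}
Let $c$ be an integral curve of $Y$. The set $c^{-1}(C)$ is closed, so it suffices to show that it is open. Suppose that $c(0)\in C$. Identify a neighborhood of $c(0)$ with $\RR^m$, so that $c(0)=0$, and replace $C$ by its intersection with this neighborhood. Choose $\epsilon>0$ with $|c(t)|\le1$ for $|t|<\epsilon$, and a Lipschitz constant $K$ for $Y$ on the closed ball of radius $2$. The function $u(t)=\operatorname{dist}(c(t),C)^2$ is Lipschitz on $(-\epsilon,\epsilon)$, and $u(0)=0$.

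Fix an instant $t$ at which $u$ is differentiable, and a point $y\in C$ nearest to $c(t)$. Note that $|y|\le2$. The integral curve of $Y_i$ through $y$ stays in $C$, so the squared distance to $c(t)$ along that curve has an interior minimum at $y$. Hence $\langle c(t)-y,Y_i(y)\rangle=0$ for $i=1,2$, and thus $\langle c(t)-y,Y(y)\rangle=0$. Moreover $u(s)\le|c(s)-y|^2$, with equality at $s=t$, so both sides have the same derivative there. It follows that
\[
|u'(t)|=2\,\big|\langle c(t)-y,\;Y(c(t))-Y(y)\rangle\big|\le 2K\,u(t).
\]
This holds for almost every $t$, and Gronwall's inequality gives $u=0$ on $(-\epsilon,\epsilon)$.
\end{proof}

\section{Some properties of the conormal set}\label{section-properties}

In this section $\F$ is any singular foliation on $M$. We associate with it the \emph{conormal set}
\[
\NN=\bigcup_{p\in M}\{\theta\in T_p^*M\setminus\{0\}:\ \theta(T_pL_p)=0\}
\]
and the family of Hamiltonians
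\[
\HH=\{H\in C^\infty(\slit):\ X_H\text{ preserves }\NN\}.
\]

\begin{proposition}\label{proposition-even-odd}
The family $\HH$ is a vector space. If it contains $H$, then it contains the function $\check H(\theta)=H(-\theta)$.
\end{proposition}

\begin{proof}
By condition (a), $\NN$ is the common zero set in $\slit$ of the functions $P_V$, where $V$ ranges over the vector fields tangent to the leaves. So $\NN$ is closed in $\slit$, and the first assertion follows from Lemma~\ref{lemma-closed}.

By \eqref{eq-Hamilton}, a curve $(x(t),\theta(t))$ is an integral curve of $X_{\check H}$ exactly when $(x(-t),-\theta(-t))$ is an integral curve of $X_H$. Since $\NN=-\NN$, the second assertion follows.
\end{proof}

\begin{lemma}\label{lemma-metric}
Let $F$ be a Finsler metric on $M$. Then $\F$ is a singular Finsler foliation on $(M,F)$ if and only if $F^*\in\HH$.
\end{lemma}

\begin{proof}
By definition, a nonzero $v\in T_pM$ is orthogonal to $L_p$ exactly when $\Leg(v)\in\NN$. So condition (b) says that, for every nonconstant geodesic $\gamma$, the curve $\Leg(\dot\gamma)$ lies in $\NN$ as soon as it meets $\NN$. Up to parametrization, these curves are the integral curves of $X_{F^*}$.
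\end{proof}

The flow of a vector field $W$ consists of diffeomorphisms $\varphi_t:D_t\to D_{-t}$ between open subsets of $M$. The leaves of $\F|_{D_t}$ are the connected components of the open subsets $L\cap D_t$ of the leaves $L$. We say that $W$ is $\F$-\emph{foliated} if every $\varphi_t$ maps each leaf of $\F|_{D_t}$ diffeomorphically onto a leaf of $\F|_{D_{-t}}$. When $W$ is complete, $D_t=M$ and these are the leaves of $\F$ itself.

\begin{lemma}\label{lemma-wind}
A vector field $W$ on $M$ is $\F$-foliated if and only if $P_W\in\HH$.
\end{lemma}

\begin{proof}
A subspace is determined by its annihilator. So, by \eqref{eq-lift}, $P_W\in\HH$ means that
\begin{equation}\label{eq-tangent}
d\varphi_t(T_pL_p)=T_{\varphi_t(p)}L_{\varphi_t(p)}\qquad\text{for all $t$ and all }p\in D_t.
\end{equation}
This clearly holds if $W$ is foliated.

Conversely, assume \eqref{eq-tangent} and fix $t$ and $p\in D_t$. Take vector fields $V_1,\dots,V_k$ tangent to the leaves whose values at $p$ form a basis of $T_pL_p$, and let $\psi^1,\dots,\psi^k$ be their flows. These fields restrict to vector fields on $L_p$. By the inverse function theorem,
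\[
\psi(s)=\psi^1_{s_1}\circ\dots\circ\psi^k_{s_k}(p),\qquad s\in\RR^k\text{ small},
\]
parametrizes a neighborhood of $p$ in $L_p$. Now $\varphi_t\circ\psi$ is built in the same way from the point $\varphi_t(p)$ and the fields $(\varphi_t)_*V_i$. By \eqref{eq-tangent}, these fields are again tangent to the leaves and give a basis at that point. Hence $\varphi_t\circ\psi$ parametrizes a neighborhood of $\varphi_t(p)$ in its leaf. By connectedness, $\varphi_t$ maps each leaf of $\F|_{D_t}$ smoothly into a single leaf of $\F|_{D_{-t}}$. The same applies to its inverse $\varphi_{-t}$, so $W$ is foliated.
\end{proof}

\section{Randers spaces and equifocality}\label{section-proofs}

\subsection{Proof of Theorem \ref{theorem-main}}

Suppose that $\F$ is a singular Finsler foliation on $(M,Z)$. Then $Z^*\in\HH$ by Lemma~\ref{lemma-metric}. From \eqref{eq-dual} we get
\[
|\theta|_{\h}=\frac{Z^*(\theta)+Z^*(-\theta)}{2},\qquad
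P_W(\theta)=\frac{Z^*(\theta)-Z^*(-\theta)}{2},
\]
so both functions belong to $\HH$ by Proposition~\ref{proposition-even-odd}. Lemma~\ref{lemma-metric}, applied to the norm of $\h$, shows that $\F$ is a singular Riemannian foliation on $(M,\h)$. Lemma~\ref{lemma-wind} shows that $W$ is $\F$-foliated.

Conversely, if these two properties hold, the same lemmas put $|\cdot|_{\h}$ and $P_W$ in $\HH$. Their sum $Z^*$ then lies in $\HH$, and so $\F$ is a singular Finsler foliation on $(M,Z)$. \qed

\begin{remark}
The only special property of $|\cdot|_{\h}$ that we used is that it is even. So the theorem and its proof remain valid when $\h$ is replaced by a reversible Finsler metric. The argument does not answer the question of \cite{AAJ} for general Finsler metrics.
\end{remark}

\subsection{Proof of Theorem \ref{theorem-equifocal}}

For a regular Riemannian foliation, it is known that the geodesic flow, being symplectic, preserves the null foliation of $\NN$; see \cite[Section 2.2]{Sandoval1}. We carry this idea across the singular leaves by working with functions that vanish on $\NN$.

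Since $U$ is connected, it suffices to prove the theorem near each point of $U$. Let $k=\dim U$. By condition (a) and the maximality of $k$, all nearby leaves have dimension $k$, and their tangent spaces form a smooth integrable distribution. After shrinking $U$, we may therefore use a cubical chart $(x,y)$ in which these spaces are spanned by $\partial_{x_1},\dots,\partial_{x_k}$ and $U=\{y=0\}$. Write covectors as $a\,dx+b\,dy$. In the canonical coordinates $(x,y,a,b)$, the set $\NN$ is given by $a=0$, $b\neq 0$.

We first describe $\sigma=\Leg\circ\xi$. As $\xi$ is orthogonal to $U$, we have $\sigma(x)=(x,0,0,b(x))$. Let $E=\frac12(F^*)^2$. The field $X_E$ preserves $\NN$, so $\partial_xE=0$ on $\{a=0\}$ by \eqref{eq-Hamilton}. Thus $E(x,0,0,b)$ is a function $e(b)$ of $b$ alone. Its Hessian is positive definite, because the fiberwise Hessian of $E$ is the inverse of the fundamental tensor. The $y$-component of $\xi=\Leg^{-1}\circ\sigma$ is $\nabla e(b(x))$, and it is constant because $\xi$ is projectable. Differentiating in $x$, we find that $b(x)$ is a constant $b_0$. Hence
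\begin{equation}\label{eq-sigma}
\sigma(x)=(x,0,0,b_0).
\end{equation}

Let $\Phi:O\to O'$ be the time-one map of $X_E$ on a small open neighborhood $O$ of $\sigma(U)$, and let $\tau:T^*M\to M$ be the projection. Then $\eta_\xi=\tau\circ\Phi\circ\sigma$ and $\Phi(O\cap\NN)=O'\cap\NN$. Since $\Phi$ is symplectic, $\Phi_*X_{f\circ\Phi}=X_f$ for every function $f$ on $O'$. Fix $x\in U$, and put $q=\eta_\xi(x)$.

We claim that \emph{$\eta_\xi$ maps a neighborhood of $x$ smoothly into $L_q$}. The part $\Lambda$ of $O'\cap\NN$ lying over $L_q$ is an open subset of the conormal bundle of $L_q$, hence an immersed Lagrangian submanifold. The functions $f_i=a_i\circ\Phi^{-1}$ vanish on $\Lambda$. So the fields $X_{f_i}$ are symplectically orthogonal to $\Lambda$, which means that they are tangent to it. On the other hand, $X_{f_i}=\Phi_*X_{a_i}=\Phi_*\partial_{x_i}$. By \eqref{eq-sigma}, for small $s\in\RR^k$ the point $\Phi(\sigma(x+s))$ is reached from $\Phi(\sigma(x))\in\Lambda$ by following $X_{f_1},\dots,X_{f_k}$ for times $s_1,\dots,s_k$. Therefore $s\mapsto\Phi(\sigma(x+s))$ is a smooth map into $\Lambda$, and the claim follows by applying $\tau$.

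It remains to see that \emph{$d\eta_\xi$ maps $T_xU$ onto $T_qL_q$}. Given $v\in T_qL_q$, choose a vector field $V$ tangent to the leaves with $V(q)=v$. The function $f=P_V\circ\Phi$ vanishes on $O\cap\{a=0\}$, so its partial derivatives in $x$, $y$ and $b$ vanish at $\sigma(x)$. By \eqref{eq-Hamilton} and \eqref{eq-sigma}, we get $X_f(\sigma(x))=d\sigma(w)$ for some $w\in T_xU$. Consequently
\[
d\eta_\xi(w)=d\tau\big(d\Phi(X_f)\big)=d\tau(X_{P_V})=V(q)=v,
\]
and $\eta_\xi$ is a submersion into $L_q$. \qed

\end{document}
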